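# The RO(G)-graded cohomology ring of a point for elementary abelian 2-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng and Voineagu describe the RO(G)-graded mod 2 cohomology ring of a point, for the Klein four-group, as an explicit ring plus nilpotents. We treat $G=(\mathbb Z/2)^n$ for every $n$. The nilradical is prime, with nilpotence index exactly $n+1$. The reduced ring is, up to a bounded power of Frobenius, a Veronese subring of the Cox ring of $\mathbb P^{n-1}$ blown up at its $\mathbb F_2$-points. It is finitely generated for $n\le 4$ and is not finitely generated for $n\ge 7$. For $n=3$ we determine it exactly and split it off as a subring. For $n=2$ we identify all products with cup products on a surface.

## 1. Introduction

Let $G=(\mathbb Z/2)^n$ with $n\ge1$. Let
$$R=\bigoplus_{\alpha\in RO(G)}R^\alpha,\qquad R^\alpha=H^\alpha_G(\mathrm{pt};\underline{\mathbb F}_2),$$
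and let $N$ be the nilradical of this commutative ring.

### Previous results

The case $n=1$ is due to Stong. For $n=2$, Holler and Kriz [HK] computed the groups, and Ellis-Bloor [EB] found the basic classes and relations. The main theorem of Deng and Voineagu [DV] is
$$R\cong \mathbb F_2[x_i,y_i,\kappa_i]\big/(\kappa_i\kappa_j=y_k^2,\ \kappa_ix_i=x_jy_k+x_ky_j,\ \kappa_iy_i=y_jy_k)\ +\ \text{nilpotents},$$
where $\{i,j,k\}=\{1,2,3\}$. They give additive generators and some products for the nilpotent part. Since then, Ghosh and Kumar [GK] have described the coefficient ring of $C_p\times C_p$, including $p=2$. Hogle, May and Zou [HMZ] have proved self-injectivity for finite subgroups of $SO(3)$, which covers $n\le2$.

In arbitrary rank, [HK] gives an additive description by a chain complex, which we do not use. Hausmann and Schwede [HS] determine the *effective cone*, the subring in which all nontrivial characters have nonnegative coefficients. To my knowledge, neither $N$ nor $R/N$ has been described for any $n\ge3$.

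### Notation

The letter $g$ denotes a nonzero element of $G$. The letter $\lambda$ denotes a nonzero element of $G^*=\operatorname{Hom}(G,\mathbb F_2)$, with sign representation $\sigma_\lambda$. Write $\alpha=c+\sum d_\lambda\sigma_\lambda$, and let $[\lambda]$ be the standard basis vectors for the tuples $d=(d_\lambda)$. There are Euler classes $a_\lambda\in R^{\sigma_\lambda}$ and orientation classes $u_\lambda\in R^{\sigma_\lambda-1}$.

Put $S=H^*(BG;\mathbb F_2)=\operatorname{Sym}(G^*)$, with linear forms $x_\lambda$. By the Thom isomorphism, the map to Borel cohomology is a ring map
$$b:R\to S[u_\lambda^{\pm1}],\qquad b(a_\lambda)=x_\lambda u_\lambda .$$

For $f\in S$, let $\deg_g f$ be the degree of $f(x+Tg)$ in $T$. Then $-\deg_g$ is a discrete valuation. If $f$ is a form of degree $e$, its multiplicity at the point $g\in\mathbb P^{n-1}$ is $e-\deg_gf$. Define
$$\mathcal C=\bigoplus_{m\in\mathbb Z^{G\smallsetminus0}}\mathcal C_m\subset S[z_g^{\pm1}],\qquad \mathcal C_m=\{f\in S:\deg_gf\le m_g\text{ for all }g\}\cdot z^m .$$
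For $n\ge3$ this is the Cox ring of the blow-up of $\mathbb P^{n-1}$ at its $2^n-1$ rational points.

Identify $u_\lambda$ with $\prod_{\lambda(g)=1}z_g$. Thus $u^d=z^{m(d)}$, where $m(d)_g=\sum_{\lambda(g)=1}d_\lambda$. By orthogonality of characters, $d\mapsto m(d)$ is injective, and its image $\Lambda$ has finite index. Put
$$\Gamma=\bigoplus_{m\in\Lambda}\mathcal C_m\subset S[u_\lambda^{\pm1}].$$
In degree $\alpha$, the ring $\Gamma$ consists of the *forms of degree $\dim\alpha$ with multiplicity at least $\dim\alpha^g$ at every $g$*.

Finally, let $Y$ be the closure of $V=\operatorname{Spec}S$ in $\prod_\lambda\mathbb P^1$, embedded by the functions $x_\lambda$.

### New results

**Theorem A.** *For every $n\ge1$:*

1. *$N=\ker b$. This ideal is prime, $N^{n+1}=0$, and $N^n\ne0$.*
2. *The image $b(R)\cong R/N$ lies in $\Gamma$ and contains $f^{2^{n-1}}$ for every $f\in\Gamma$. The ring $\Gamma$ is the normalization of $R/N$.*
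3. *There is a multiplicative spectral sequence*
$$E_2^s=\bigoplus_dH^s(Y,\mathcal O(d))\Longrightarrow R,\qquad 0\le s\le n,$$
*with $E_2^0=\Gamma$.*

**Theorem B.** *For $n\le3$, the map $b:R\to\Gamma$ has a graded ring section, so $R=\Gamma\oplus N$. The spectral sequence degenerates, so $\operatorname{gr}R\cong E_2$ as rings. Moreover:*

1. *Let $n=3$, and write $a_\ell=a_\lambda$ for the line $\ell=\ker\lambda\smallsetminus0$ of the Fano plane. Then $\mathcal C$ is the quotient of $\mathbb F_2[a_\ell,z_g]$ by the fourteen trinomials*
$$\rho_g=\sum_{\ell\ni g}a_\ell\prod_{h\in\ell\smallsetminus g}z_h,\qquad \rho_\ell=\sum_{g\in\ell}z_g^2\prod_{\ell'\ni g,\ \ell'\ne\ell}a_{\ell'} .$$
*Its subring $\Gamma\cong R/N$ is minimally generated by 42 classes: seven $a_\lambda$, seven $u_\lambda$, twenty-one $z_g^2z_h^2$ with $g\neq h$, and seven $z_g^4$.*

2. *Let $n=2$. Then $R$ itself is isomorphic, as a ring, to $\bigoplus_{s,d}H^s(Y,\mathcal O(d))$. Here $Y\subset(\mathbb P^1)^3$ is the surface $a_1u_2u_3+u_1a_2u_3+u_1u_2a_3=0$.*

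**Theorem C.** *The algebra $R/N$ is finitely generated for $n\le4$. It is not finitely generated for $n\ge7$.*

For $n=2$, the classes $x_i,y_i,\kappa_i$ of [DV] are our $a_\lambda,u_\lambda,z_g^2$. Theorem B gives the rank three version of their theorem. Theorem C shows that no description of the form "finitely generated ring plus nilpotents" exists in rank at least seven.

Three questions are not settled here: whether $R/N=\Gamma$ for $n\ge4$, finite generation for $n=5,6$, and the multiplicative extension problems in $N$ for $n=3$.

The variety $Y$ is of the kind studied in [AB]. The use of a finite cover by localizations is inspired by Balmer and Gallauer [BG]; see also [GM]. Lemma 2 is a version of a standard fact about power ideals [AP].

## 2. Two lemmas

For a subgroup $K$ of rank $r\geq1$, counting characters gives
$$\dim\alpha^K=\dim\alpha-2^{1-r}\sum_{g\in K\smallsetminus0}m(d)_g. \tag{1}$$

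**Lemma 1.** *The map $b$ is injective in degree $\alpha$ if $\dim\alpha^K\le1$ for all $K\ne0$. It is bijective in degree $\alpha$ if $\dim\alpha^K\le0$ for all $K\ne0$.*

*Proof.* By the cofibre sequence $EG_+\to S^0\to\widetilde EG$, it suffices to prove that $\widetilde H_G^\alpha(\widetilde EG)=0$ under the first hypothesis.

Adding one subgroup at a time to the trivial family filters $\widetilde EG$. The quotients are $E(G/K)_+\wedge\widetilde E\mathcal F[K]$ for $K\ne0$, where $\mathcal F[K]$ is the family of subgroups not containing $K$. Such a quotient is built from the spaces $G_+\wedge_K\Sigma^j\widetilde E\mathcal P$ with $j\ge0$, where $\mathcal P$ is the family of proper subgroups of $K$.

The Euler maps of nontrivial $K$-characters are equivalences on $\widetilde E\mathcal P$. Therefore
$$\widetilde H_K^{\alpha-j}(\widetilde E\mathcal P)=\widetilde H^{\dim\alpha^K-j}(\widetilde E\mathcal P/K;\mathbb F_2).$$
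This group vanishes, because $\widetilde E\mathcal P/K$ is the unreduced suspension of a connected space. The same holds in degree $\alpha-1$, so there is no $\lim^1$ term. ∎

Let $P\subset R$ be the effective cone, the sum of the degrees with $d\ge0$. We use the following result of Hausmann and Schwede [HS]: *$P$ is a domain, generated by the $a_\lambda$ and $u_\lambda$.*

By Lemma 1 and (1), every element of $\ker b$ is killed by a power of $\prod u_\lambda$. Hence $b$ is injective on $P$. We identify $P$ with $\mathbb F_2[x_\lambda u_\lambda,u_\lambda]$, the multihomogeneous coordinate ring of $Y$. A subscript $d$ will denote the sum of all degrees with that value of $d$.

**Lemma 2.** *If $d\ge0$, then $P_d=\Gamma_d$.*

*Proof.* Clearly $P_d\subset\Gamma_d$. Let $fu^d\in\Gamma_d$. We show that $f$ is a sum of products $\prod x_\lambda^{p_\lambda}$ with $0\le p\le d$, by induction on $n\geq0$ and then on $\sum d_\lambda$.

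If $d=0$, then $f$ is constant. Otherwise choose $\lambda$ with $d_\lambda>0$. Put $K=\ker\lambda$ and $d|_K=\sum_{\mu\ne\lambda}d_\mu[\mu|_K]$. The restriction of $f$ to $x_\lambda=0$ satisfies the bounds for $d|_K$. By induction it is a sum of products of the required kind, and each of these lifts to such a product for $d$.

After subtracting the lifts, we have $f=x_\lambda f'$. Since $\deg_g$ is additive on products, $f'$ satisfies the bounds for $d-[\lambda]$. Apply the induction hypothesis to $f'$. ∎

The proof also shows that the zero scheme of $a_\lambda$ on $Y$ is the variety $Y_K$ attached to $K=\ker\lambda$. Thus, for all $d$, there is an exact sequence
$$0\to\mathcal O_Y(d-[\lambda])\xrightarrow{a_\lambda}\mathcal O_Y(d)\to\mathcal O_{Y_K}(d|_K)\to0. \tag{2}$$

## 3. Proof of Theorem A

The polynomial $T\prod_\lambda(T+x_\lambda)$ is additive in $T$, as in the construction of the Dickson invariants. Hence, in $P[T]$,
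$$\prod_\lambda(a_\lambda+Tu_\lambda)=\sum_{r=0}^nt_r\,T^{2^{n-r}-1}. \tag{3}$$
Here $t_0=\prod u_\lambda$ and $t_n=\prod a_\lambda$. Each $t_r$ is homogeneous with $d=(1,\dots,1)$. A high power of $t_r$ therefore moves any degree into the effective cone, and Lemma 2 gives
$$R[t_r^{-1}]=P[t_r^{-1}]=\Gamma[t_r^{-1}]. \tag{4}$$

**The spectral sequence.** Let $\mathcal H=H\underline{\mathbb F}_2$, and let $K$ be a subgroup of rank $r$. Exactly $2^{n-r}-1$ of the $\lambda$ vanish on $K$. For these, $a_\lambda$ restricts to $0$ and $u_\lambda$ restricts to $1$. By (3), $t_r$ restricts to the product of the Euler classes of the remaining characters. So $\mathcal H\to\mathcal H[t_r^{-1}]$ is an equivalence on geometric $K$-fixed points.

Geometric fixed points are monoidal and jointly detect zero. It follows that
$$\bigotimes_{r=0}^n\operatorname{fib}\big(\mathcal H\to\mathcal H[t_r^{-1}]\big)\simeq0,$$
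with the tensor product taken over $\mathcal H$. Thus $\mathcal H$ is a finite homotopy limit of modules over the commutative algebra $\mathcal A=\prod_r\mathcal H[t_r^{-1}]$. The descent spectral sequence of $\mathcal H\to\mathcal A$ therefore converges strongly to $R$. It is multiplicative, being the spectral sequence of a cosimplicial ring spectrum. Its differentials raise $\alpha$ by $1$, so they preserve $d$.

By (4), the $E_1$-term is the Čech complex of $P$ for $t_0,\dots,t_n$, with its cup product. The left side of (3) is a nonzero polynomial at every point of $Y$. So the affine open sets $Y_r=\{t_r\ne0\}$ cover $Y$. This identifies $E_2$ as stated.

We have $E_2^0=\bigcap_r\Gamma[t_r^{-1}]\supset\Gamma$. Conversely, let $fu^d$ lie in this intersection. The case $r=0$ shows that $f\in S$. The case $r=n$ gives, for some $j$,
$$\deg_gf+j2^{n-1}\le m(d)_g+j2^{n-1}\quad\text{for all }g.$$
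Hence $fu^d\in\Gamma$. This proves (3) of the theorem.

**The nilradical.** Let $F^s$ be the resulting filtration of $R$. The edge map is $b$, so $F^1=\ker b$ and $b(R)\subset\Gamma$. We have $(F^1)^{n+1}\subset F^{n+1}=0$, and $R/F^1$ is a domain. Hence $N=F^1$, this ideal is prime, and $N^{n+1}=0$.

Choose a basis $\lambda_1,\dots,\lambda_n$ of $G^*$. Since $S^{2\sigma_{\lambda_i}}/G\cong S^2$, there is a nonzero class $\theta_i\in R^{2-2\sigma_{\lambda_i}}$. It lies in $N$, because $\Gamma$ vanishes in this degree. The product $\theta_1\cdots\theta_n$ is the top class of
$$(S^{2\sigma_{\lambda_1}}\wedge\dots\wedge S^{2\sigma_{\lambda_n}})/G=(S^2)^{\wedge n}.$$
So $N^n\ne0$.

**The reduced ring.** Only $d_2,\dots,d_n$ can be nonzero on the $0$-line. Each is a derivation, so it kills squares. Hence $f^{2^{n-1}}$ survives for every $f\in\Gamma$.

The ring $\Gamma$ is normal. Indeed, it is cut out of $S[u_\lambda^{\pm1}]$ by nonnegativity of the valuations $\sum f_mz^m\mapsto\min_m(m_g-\deg_gf_m)$. It has the same fraction field as $P\subset b(R)$, and it is integral over $b(R)$. So it is the normalization of $b(R)$. ∎

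## 4. The reduced ring in rank three

In this section $n=3$.

**Proposition 3.** *The natural map $\widetilde{\mathcal C}=\mathbb F_2[a_\ell,z_g]/(\rho_g,\rho_\ell)\to\mathcal C$ is an isomorphism.*

*Proof.* Up to a monomial in the $z_h$, the image of $\rho_g$ is $\sum_{\lambda(g)=0}x_\lambda=0$. Likewise, the image of $\rho_\ell$ is $\sum x_\mu(x_\mu+x_\lambda)$, summed over the nonzero classes $\mu\in G^*/\lambda$. This vanishes because the summand is additive in $\mu$. So the map is defined.

Grade both rings by $(e,\mu)$, where $e$ is the polynomial degree and now $\mu_g=e-m_g$. A monomial of degree $(e,\mu)$ corresponds to a multiset of $e$ lines, at least $\mu_g$ of which pass through each point $g$. The excess at $g$ is the exponent of $z_g$. Call such a multiset *admissible*.

We prove bijectivity by induction on $e$. If $\mu_g<0$, multiplication by $z_g$ into degree $(e,\mu)$ is surjective for $\widetilde{\mathcal C}$ and bijective for $\mathcal C$. So we may assume $\mu\ge0$. The case $e\le0$ is then clear. Let $e\ge1$.

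For a line $\ell$, let $Q$ be the degree $(e,\mu)$ part of $\widetilde{\mathcal C}/(a_\ell)$. Let $B$ be the space of binary forms of degree $e$ on $\ell$ that vanish to order at least $\mu_g$ at its three points. The kernel of restriction $\mathcal C_{(e,\mu)}\to B$ consists of the multiples of $a_\ell$. By induction, it suffices to find one line for which $Q\to B$ is bijective.

If some line has $\sum_{g\in\ell}\mu_g>e$, then $Q=B=0$ for that line. Assume that no line does, and choose $\ell$ through a point where $\mu$ is maximal.

Label the four points off $\ell$ by $1,2,3,4$, with $\mu_1\ge\dots\ge\mu_4$. The other six lines are the edges of the complete graph on these vertices. They form three classes of opposite edges, one class through each point of $\ell$. We have
$$\mu_i+\mu_j\le e\ \ (i\neq j),\qquad \mu_2+\mu_3\le e-1,\qquad \mu_1+\dots+\mu_4\le2e-2. \tag{5}$$
The last two inequalities are clear if $\mu=0$. Otherwise some point of $\ell$ has $\mu_g\ge1$. Both edges $ij$ through it satisfy $\mu_i+\mu_j\le e-1$, and one of them avoids vertex $4$.

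The space $Q$ is spanned by admissible multigraphs. The *type* $\nu\in\mathbb N^3$ of a multigraph counts its edges in each class, so $|\nu|=e$ and $\nu\ge\mu|_\ell$. Its image in $B$ is $y^\nu$, where $y_1,y_2,y_3$ are the nonzero linear forms on $\ell$. The space $B$ has the $y^\nu$ as generators, with defining relations
$$y^{\nu'}(y_1+y_2+y_3)=0,\qquad |\nu'|=e-1,\quad \nu'\ge\mu|_\ell. \tag{6}$$
The following three steps therefore finish the proof.

*Step 1: every type occurs.* We use only that $\mu_i+\mu_j\le e$ and $\sum\mu_i<2e$. Let $o$ be the number of odd entries of $\nu$. A multigraph of type $\nu$ can contain up to $w=(e-o)/2$ pairs of opposite edges. Each pair contributes $1$ to every vertex degree.

If $\mu_2\le w$, take $\mu_2$ such pairs and let all other edges pass through vertex $1$. That vertex then has degree $e-\mu_2\ge\mu_1$.

Otherwise $w<\mu_2\le e/2$, so $o\ge2$ and $\mu_2=w+1$. Take $w$ pairs. If $o=3$, add the three edges at vertex $1$; this suffices because $\mu_1\le w+2$. If $o=2$, then $\mu_1=w+1$ and $\mu_4\le w$. Take the two remaining edges from the triangle $123$.

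*Step 2: admissible multigraphs of the same type are equal in $Q$.* Consider two moves, where $\{i,j,k,l\}=\{1,2,3,4\}$:

- replace $ij$ by $kl$;
- replace $\{ik,il\}$ by $\{jk,jl\}$.

Modulo $a_\ell$, the relations $\rho_g$ for $g\in\ell$ and the relations $\rho_{ij}$ are binomials that realize these moves. The two terms of each binomial are coprime. So the difference of two admissible monomials related by a move is a multiple of that binomial.

Let $M\ne M'$ be admissible and of the same type. Three edges, one from each class, form a star or a triangle, and their opposites form the other shape. After relabelling the vertices and possibly exchanging $M$ and $M'$, the edges not shared are
$$(34)^{q_1}(24)^{q_2}(23)^{q_3}\text{ in }M,\qquad(12)^{q_1}(13)^{q_2}(14)^{q_3}\text{ in }M',$$
with $q_1\ge q_2\ge q_3\ge0$ and $q_1>0$. The degree of $M$ exceeds that of $M'$ by $q_1-q_2+q_3$ at vertex $3$, and by $q_1+q_2-q_3>0$ at vertex $4$.

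If the first excess is positive, replace $34$ by $12$ in $M$. Otherwise $q_1=q_2$ and $q_3=0$, so the second excess is at least $2$. In that case replace $\{34,24\}$ by $\{13,12\}$. Either move keeps $M$ admissible and brings it closer to $M'$.

*Step 3: the relations (6) hold in $Q$.* There is a multigraph of type $\nu'$ with vertex degrees at least $(\mu_1-1,\mu_2,\mu_3,\mu_4)$. This is trivial if $\mu_1=0$. Otherwise, by (5), Step 1 applies to these bounds with $e-1$ in place of $e$. Multiply the corresponding monomial by the relation $\rho_g$ for vertex $1$. The result is (6). ∎

**Generators.** The quotients $u_\lambda u_{\lambda'}/u_{\lambda+\lambda'}$ are exactly the 21 monomials $z_g^2z_h^2$ with $g\ne h$. Consequently
$$\Lambda=\Big\{m:\ g\mapsto m_g\bmod2\text{ is linear, and }\sum m_g\equiv0\bmod4\Big\}.$$
If $m\ge0$ is linear mod $2$, then $z^m$ is $1$ or some $u_\lambda$, times a product of squares $z_g^2$. Such an $m$ lies in $\Lambda$ exactly when the number of squares is even.

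So the 42 listed classes generate $\Gamma$. They are linearly independent, and all have degree one for the grading $\frac14\sum m_g$. Hence they form a minimal generating set.

**The section.** Let $m\in\Lambda$ with $m\ge0$. By (1) and Lemma 1, $z^m$ has a unique homogeneous lift $\zeta_m\in R$. Uniqueness gives $\zeta_m\zeta_{m'}=\zeta_{m+m'}$. So $a^pz^m\mapsto a^p\zeta_m$ defines a ring map to $R$ from the subring of $\mathbb F_2[a_\ell,z_g]$ spanned by these monomials.

By Proposition 3, this map factors through $\Gamma$ provided it kills every $z^{m'}\rho_g$ and $z^{m'}\rho_\ell$ whose degree $m$ lies in $\Lambda$.

- For $z^{m'}\rho_g$, we have $\dim\alpha=1$ and all $m_h\ge0$.
- For $z^{m'}\rho_\ell$, we have $\dim\alpha=2$ and all $m_h\ge1$.

In both cases (1) gives $\dim\alpha^K\le1$ for $K\ne0$. By Lemma 1, $b$ is injective in these degrees, so the relations hold in $R$.

This gives the section for $n=3$. For $n<3$, write $G$ as a retract of $(\mathbb Z/2)^3$ and compose inflation, the section just constructed, and restriction.

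## 5. Completion of the proof of Theorem B

Write $\mathbf 2=(2,\dots,2)\in\mathbb Z^{G\smallsetminus0}$.

**Lemma 4.** *There are perfect pairings $H^n(Y,\mathcal O(d))\times\mathcal C_{-m(d)-\mathbf2}\to\mathbb F_2$ such that $\langle\gamma y,c\rangle=\langle y,\gamma c\rangle$ for $\gamma\in\Gamma$.*

*Proof.* By (4), $\mathcal O(Y_r)$ is the $d=0$ part of $\Gamma[t_r^{-1}]$. So it is the intersection of $\mathcal O(V\cap Y_r)$ with some of the valuation rings of the $-\deg_g$. Hence $Y$ is normal, and every prime divisor outside $V$ has one of these valuations. At least one such divisor exists, and $\operatorname{Aut}G$ permutes the $g$ transitively. So there is one divisor $D_g$ for each $g$.

The divisor of $u_\lambda$ is the polar divisor of $x_\lambda$. Thus $\mathcal O(d)=\mathcal O(\sum m(d)_gD_g)$. The constant volume form on $V$ has a double pole along each $D_g$, so $K_Y=-2\sum D_g$. Now apply the duality $H^n(Y,L)^\vee=\operatorname{Hom}(L,\mathcal O(K_Y))$ for normal projective varieties. ∎

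**Degeneration.** For $n\le3$, the section shows that all of $\Gamma$ survives. The only remaining possible differential is the $\Gamma$-linear map $d_2:E_2^1\to E_2^3$ for $n=3$.

Suppose that $0\ne y\in H^3(Y,\mathcal O(d))$ lies in its image. By Lemma 4 and Proposition 3, $y$ pairs nontrivially with a monomial $a^pz^{m'}$, where $m'\ge0$ and $m'\in\Lambda-\mathbf2$. In the description above, $z^{m'}$ has an odd number of squares. So the monomial equals $\gamma z_g^2$ for some $g$ and some $\gamma\in\Gamma$. Then $\gamma y$ is a nonzero boundary in $H^3(Y,\mathcal O(d^0))$, where
$$d^0=-\sum_{\lambda(g)=1}[\lambda].$$
It suffices to show that $H^1(Y,\mathcal O(d^0))=0$.

By (2), the map $H^1(\mathcal O_Y(d-[\lambda]))\to H^1(\mathcal O_Y(d))$ is injective whenever $H^0(\mathcal O_Y(d))\to H^0(\mathcal O_{Y_K}(d|_K))$ is surjective. This holds for $d\ge0$, by Lemma 2. It also holds if $0\neq d\le0$ and $d_\lambda=0$, because the target is then zero.

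Raise $d^0$ to $0$ one character at a time, and then continue to $(j,\dots,j)$. This embeds $H^1(\mathcal O(d^0))$ in $H^1(\mathcal O(j,\dots,j))$, which vanishes for large $j$ by Serre's theorem.

**All products for $n=2$.** Here $m(-1,-1,-1)=-\mathbf2$. By Lemma 4, $H^2(Y,\mathcal O(-1,-1,-1))\subset F^2$ is one-dimensional. Choose a linear form $\tau$ on $R$ that is supported in the degree of this line and is nonzero on it. Lemma 4 says that $(\gamma,y)\mapsto\tau(\gamma y)$ is a degreewise perfect pairing of $\Gamma$ with $F^2$.

Put $M=\{y\in N:\tau(\Gamma y)=0\}$. This is a graded $\Gamma$-submodule, and perfectness gives $N=M\oplus F^2$. Also $M\cdot M\subset F^2$ and $N\cdot F^2=0$. So $R=\Gamma\oplus M\oplus F^2$ is a multiplicative splitting of the filtration. Hence $R\cong\operatorname{gr}R\cong E_2$. ∎

## 6. Infinite generation for $n\ge7$

We use two standard facts.

- **(F1)** Let $A$ be a finitely generated algebra graded by a lattice $L$, and let $\varphi:L'\to L$ be a map of lattices. Then $\bigoplus_{l\in L'}A_{\varphi(l)}$ is finitely generated.
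- **(F2)** Let $A\subset B$ be an integral extension of domains over a field, finite on fraction fields. Then $A$ is finitely generated if and only if $B$ is.

By Theorem A and (F2), $R/N$ is finitely generated if and only if $\mathcal C$ is. From now on we extend scalars to $k=\overline{\mathbb F}_2$.

Finite generation passes from $G$ to a quotient $G'$. Indeed, pull back a degree $m'$ for $G'$ to $G$, assigning $0$ to the kernel. Polynomials satisfying these bounds come from $G'$, so (F1) applies. It remains to treat $n=7$ and $n=4$.

**Proposition 5.** *Let $n\ge4$ and $M=\overline M_{0,n+1}$. If $\mathcal C$ is finitely generated, then so is $\bigoplus_DH^0(M,D)$, where $D$ ranges over integral combinations of boundary divisors.*

*Proof.* Write $G=\mathbb F_2^{n+1}/(1,\dots,1)$. Then $S$ is the ring of translation-invariant polynomials in $w_0,\dots,w_n$. The field $k(M)$ consists of the $PGL_2$-invariant rational functions of the $w_i$. The nonzero elements of $G$ are the indicator vectors $g_I=g_{I^c}$ of nonempty proper subsets $I$.

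Let $T\to\infty$ in a general configuration $w+Tg_I$. If $|I|=1$, the limit is a general point of $M$, so $\deg_{g_I}$ vanishes on $k(M)^\times$. If $2\le|I|\le n-1$, the limit is a general point of the boundary divisor $D_I$. In that case $-\deg_{g_I}$ restricts to $c_I\operatorname{ord}_{D_I}$ for some integer $c_I>0$.

For $D=\sum n_ID_I$, put
$$\Delta=\prod_{i<j}(w_i-w_j)^{n_{ij}},\qquad e=\deg\Delta,\qquad m_{g_I}=\deg_{g_I}\Delta+c_In_I,$$
omitting the last term when $|I|=1$. The pair $(e,m)$ depends linearly on $D$. Multiplication by $\Delta$ embeds $H^0(M,D)$ in the part of $\mathcal C_m$ of polynomial degree $e$.

Conversely, let $f$ lie in that part. It is a section of $\boxtimes_i\mathcal O(m_{g_i})$ on $(\mathbb P^1)^{n+1}$. It is translation invariant. It has torus weight zero, because $2e=\sum_im_{g_i}$. So $f$ is fixed by a Borel subgroup of $SL_2$, and hence by $SL_2$. Thus $f/\Delta\in k(M)$, and the bounds on $\deg_{g_I}f$ say that $f/\Delta\in H^0(M,D)$. Now apply (F1). ∎

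Failure of finite generation for $\overline M_{0,r}$ is known for $r\ge10$ in every characteristic [CLTU]; see [Mu] for $r\ge8$ and [Br] for $r=7$. We need characteristic two and give a direct argument for $r=8$, without claiming priority for the statement. The idea comes from Darboux's elliptic curve of a four-bar linkage.

**Proposition 6.** *For $M=\overline M_{0,8}$ over $k$, the ring in Proposition 5 is not finitely generated.*

*Proof.* Group the marked points into four pairs $(p_i,p_i')$. Let $\epsilon_i$ be the $2\times2$ idempotent matrix with image $p_i$ and kernel $p_i'$. Let $\langle\, ,\rangle$ be the polarization of the determinant, a nondegenerate alternating form. Then $\langle1,\epsilon_i\rangle=1$, and
$$r_{ij}=\langle\epsilon_i,\epsilon_j\rangle=\frac{(p_i-p_j)(p_i'-p_j')}{(p_i-p_i')(p_j-p_j')}$$
is a cross-ratio. So $r_{ij}$ is a morphism $M\to\mathbb P^1$ whose polar divisor is a combination of boundary divisors. Put
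$$(s_1,s_2,s_3,s_4)=(r_{12},r_{23},r_{34},r_{14}),\qquad x=r_{13},\qquad y=r_{24}.$$

The functions $s_1,\dots,s_4,x$ are algebraically independent. To see this, fix general first and third pairs, which fixes $x$. As functions of the second pair, $r_{12}$ and $r_{23}$ are independent, because $r_{23}$ is nonconstant on the component $p_2=p_1$ of $r_{12}=0$. The same applies to the fourth pair.

*The equation.* Put
$$s=\textstyle\sum s_i,\quad q=s_1s_3+s_2s_4,\quad A=(s_1+s_4)(s_2+s_3),\quad B=(s_1+s_2)(s_3+s_4).$$
Let $v_i$ be the sum of the three $r_{jl}$ with $i\notin\{j,l\}$, so that $\sum v_i=0$. The matrix $(xy+q)1+\sum v_i\epsilon_i$ is orthogonal to each $\epsilon_j$. Four general idempotents span the matrix algebra, so this matrix is zero. Taking its determinant gives
$$(xy+q)^2+\sum_{i<j}r_{ij}v_iv_j=0.$$
In the sum, the terms for $13$ and $24$ add up to $xy(x+y)+Ax+By$. The other four add up to $s(xy+q)$. Hence
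$$\Phi:=x^2y^2+xy(x+y)+sxy+Ax+By=q^2+sq. \tag{7}$$

Put $K_1=k(s,A,B)$ and $K_0=K_1(\Phi)$. The elements $s_1+s_4$, $s_1+s_2$ and $q$ are algebraic over $K_0$. Since $q=s_1s+(s_1+s_2)(s_1+s_4)$, so are all the $s_i$. It follows that $s,A,B,x,y$ are algebraically independent, and that $k(M)$ is finite over $K_1(x,y)$.

*Units.* For every $\gamma\in\overline K_1$, the polynomial $\Phi+\gamma$ is irreducible in $\overline K_1[x,y]$. A factor $x+x_0$ would force $x_0^2+x_0=0=x_0^2+sx_0+B$, which is impossible. The same holds for a factor $y+y_0$. Any other factorization has the form
$$(xy+\xi x+\eta y+\omega)(xy+\xi'x+\eta'y+\omega').$$
Comparing coefficients gives $\{\xi,\xi'\}=\{\eta,\eta'\}=\{0,1\}$. Then $s,A,B\in k[\omega,\omega']$, contradicting their independence.

The ring $K_0[x,y]$ is the localization of $K_1[x,y]$ at the nonzero polynomials in $\Phi$. It is therefore normal, and by the irreducibility just proved its unit group is $K_0^\times$.

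Let $E$ be the regular projective model of this curve over $K_0$. The polar divisors $(x)_\infty$ and $(y)_\infty$ on $E$ are nonzero. They are disjoint, because (7) contains the term $x^2y^2$. A function whose divisor is a combination of them is a unit of $K_0[x,y]$, hence constant. So no nontrivial integral combination of them is principal.

The generic fibre $C$ of $(s_1,\dots,s_4):M\to(\mathbb P^1)^4$ is a regular projective curve, finite over $E$. Taking norms shows that the same conclusion holds on $C$.

*Conclusion.* Suppose that the ring is finitely generated. By (F1), the tuples $(\nu_{ij})\in\mathbb Z^6$ for which $\sum\nu_{ij}(r_{ij})_\infty$ has a nonzero section form a finitely generated monoid. Its projection to $(\nu_{13},\nu_{24})$ is
$$\Sigma=\{(i,j):H^0(C,\,i(x)_\infty+j(y)_\infty)\ne0\},$$
as one sees by clearing denominators in $s_1,\dots,s_4$.

The monoid $\Sigma$ contains a positive multiple of every pair of positive degree. It is finitely generated, so it spans a closed rational cone. It therefore contains a nonzero pair of degree zero. The corresponding divisor on $C$ is principal, a contradiction. ∎

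Propositions 5 and 6 prove Theorem C for $n\ge7$.

## 7. Finite generation for $n=4$

We reduce to a Fano threefold by a purely inseparable map. We use the following results for a smooth projective threefold $W$. All of them hold in characteristic two.

- **Cone theorem** [Mo]. The $K_W$-negative extremal rays are spanned by curves $C_i$ with $0<-K_W\cdot C_i\le4$. Together with $\overline{NE}(W)_{K_W\ge0}$, they generate $\overline{NE}(W)$.
- **Extremal rays** [Ko]. The curves in such a ray sweep out either $W$ or a prime divisor.
- **Semiampleness** [Ke]. Over $\overline{\mathbb F}_p$, a divisor $L$ is semiample if $L$ and $L-K_W$ are both nef and big. Every nef and big divisor on a projective surface over $\overline{\mathbb F}_p$ is semiample.
- **Fujita's estimate** [Fu]. If $L$ is nef, then $h^2(W,jL)=O(j)$.
- **Nef reduction** [CTX, §2.4]. Let $L$ be nef and let the ground field be uncountable and algebraically closed. There is a proper morphism on an open subset of $W$ such that $L$ is numerically trivial on very general fibres, and every $L$-trivial curve through a very general point lies in a fibre.

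**Step 1: the Fano model.** Let $F$ denote squaring of coordinates. In the Plücker quadric of lines in $\mathbb P^3$, consider
$$Z=\{\omega:\omega\wedge F\omega=0\}\subset\mathbb P^5.$$
This is a complete intersection of type $(2,3)$. The differentials of the two equations are the pairings with $\omega$ and with $F\omega$. So $Z$ is smooth away from the 35 rational lines.

Near a rational line, $Z$ is given by $\det(U-FU)=0$ in the space of $2\times2$ matrices $U$. Since $U\mapsto U-FU$ is étale, these 35 points are ordinary nodes. By adjunction, $-K_Z$ is the hyperplane class $H$.

Let $X$ be the blow-up of $\mathbb P^3$ at its 15 rational points. These points form the base scheme of $x\mapsto x\wedge Fx$, so we obtain a morphism $\phi:X\to Z$. The fibre over a line $\ell$ embeds in $\ell\cap F^{-1}\ell$. It is therefore a single point if $\ell$ is not rational, and a curve if $\ell$ is rational.

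Thus $\phi$ is finite and purely inseparable outside subsets of codimension at least two. Choose a finitely generated group of Weil divisors on $Z$ whose pullback maps isomorphically onto a finite-index subgroup of $\operatorname{Pic}X$. Every homogeneous element of $\mathcal C$ has a power in the section ring of this group. By (F2), it suffices to show that $\bigoplus_{D\in\mathcal L}H^0(Z,D)$ is finitely generated for every finitely generated group $\mathcal L$ of Weil divisors.

**Step 2: small resolutions.** Suppose that a Weil divisor $D$ is non-Cartier at every node. The local model of a node shows that $\operatorname{Proj}_Z\bigoplus_{j\ge0}\mathcal O(jD)$ is a smooth projective small resolution on which $D$ is relatively ample. There are at most $2^{35}$ such resolutions $W$.

The image $D_*$ of a general plane is non-Cartier at every node, because the plane meets each contracted curve positively. Given any $D$, apply the construction to $jD+D_*$ with $j$ large. This shows that $D$ is nonnegative on the exceptional curves of some $W$.

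Fix $W$. The divisor $-K_W=H$ is nef and big. For any $D$, the sheaves $\mathcal O_Z(jH\pm D)$ are globally generated when $j$ is large. So $jH\pm D$ is nonnegative on all nonexceptional curves. In particular $|D\cdot C_i|\le4j$, and hence the $C_i$ lie in finitely many numerical classes.

If $D$ is also nonnegative on the exceptional curves, then $jH+D$ is nef. So $D$ is nonnegative on $\overline{NE}(W)\cap H^\perp$. Thus the nef cone is cut out by the exceptional curves and the $C_i$. It is rational polyhedral.

**Step 3: every nef divisor $L$ on $W$ is semiample.** If $L^3>0$, this follows from [Ke]. Assume $L^3=0$.

*Case $L^2H>0$.* Riemann–Roch gives $\chi(jL)=\frac14j^2L^2H+O(j)$. By Fujita's estimate, $L$ has Iitaka dimension two.

By flattening, choose an equidimensional model $f:W'\to T$ of the Iitaka fibration, with connected fibres. Here $W'\to W$ is birational, $W'$ is normal, and $T$ is a smooth projective surface. On $W'$, write $jL\sim f^*A+E$ with $A$ ample and $E$ effective. Then
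$$0\le L\cdot(f^*A)^2\le j^2L^3=0.$$
So $E$ is vertical. It is also $f$-nef. Zariski's lemma on fibre components, together with equidimensionality, gives $E=f^*E_T$ for a $\mathbb Q$-divisor $E_T$. The divisor $A+E_T$ is nef and big on a surface over $k$, so it is semiample. Hence $L$ is semiample.

*Case $L^2H=0$.* We may enlarge the ground field to an uncountable one. A smooth hyperplane section of $Z$ is a K3 surface, on which $L$ is nef of square zero. By Riemann–Roch, $L$ is trivial there or moves in a pencil. Either way, every point of the section lies on an $L$-trivial curve in that section.

Varying the hyperplane gives infinitely many $L$-trivial curves through a general point of $W$. So the base of the nef reduction has dimension at most one. If the base is a point, then $L\equiv0$.

If the base is a curve, it is rational, since $W$ is unirational. General fibres $J$ are disjoint, so they form a base-point-free pencil. We have $L\cdot J\equiv0\equiv J^2$, and the Hodge index theorem gives $L\equiv cJ$ with $c\in\mathbb Q_{\ge0}$.

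On a unirational variety, numerical and $\mathbb Q$-linear equivalence agree. So $L$ is semiample in both cases.

**Step 4: conclusion.** By (F1), we may enlarge $\mathcal L$ to contain the finitely many prime divisors swept out by $K_W$-negative extremal rays on the various $W$.

For each $W$, the nef elements of $\mathcal L$ form a finitely generated monoid of semiample divisors. By Zariski's theorem on semiample section rings [HuK, Lemma 2.8], their sections form a finitely generated algebra.

Let $D\in\mathcal L$ have a nonzero section. Choose $W$ on whose exceptional curves $D$ is nonnegative. If $D$ is not nef on $W$, it is negative on a $K_W$-negative extremal ray. The curves in this ray cannot cover $W$. So they sweep out one of the chosen prime divisors $E$, and every section of $D$ vanishes on $E$.

Replacing $D$ by $D-E$ lowers the nonnegative integer $D\cdot H^2$. By induction, $\bigoplus_{D\in\mathcal L}H^0(Z,D)$ is generated by the finitely many nef algebras and the canonical sections of the divisors $E$. This completes the proof of Theorem C. ∎
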